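# Exactly critical neural networks from correlation-based rewiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local rewiring rule for noisy threshold networks with random asymmetric couplings is proved to reach the order-disorder transition exactly. Each neuron accumulates the delayed correlations between its inputs and its output and sets its number of synapses accordingly. In networks with few short loops, connectivity converges exponentially fast from any initial network, with errors bounded uniformly in time. In the evolved network, the mean size of a single-spin perturbation stays equal to one, and an extensive perturbation decays inversely with time. This holds for any large-scale architecture, at finite rewiring rate, and at every temperature at which full connectivity would be chaotic. For random networks and long-range two-dimensional lattices, the avalanche size distribution is $e^{-n}n^{n-1}/n!$, whatever the parameters. No annealed approximation or moment closure is used.

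---

A nervous system has to keep working while its wiring changes. With too few connections signals die out, and with too many the smallest disturbance spreads through the network. Can neurons that see only their own synapses find the boundary between these regimes? And can they find it exactly, in the presence of noise and without waiting for the network to relax after each change?

Following the activity-based model of Ref. [1], Bornholdt and Röhl [2] proposed linking neighboring neurons whose averaged correlation exceeds a cutoff. Their simulations converge to a connectivity $2.24\pm0.03$, near the critical value $K_c\approx2$, and tolerate noise for inverse temperatures $\beta>10$. Related rules have since been studied numerically in noisy Boolean networks [3] and in deep networks [4].

Analytical work has mostly located the evolved state close to the transition. Droste, Do, and Gross [5] showed within a pair approximation that their model becomes critical when both the rewiring rate and the ratio of link creation to deletion tend to zero. The growth model of Ref. [6] has a branching ratio slightly below one, and many other mechanisms hover around the critical point [7].

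Another family of rules aims directly at a branching ratio or spectral radius of one [8,9]. The closest to the present work is that of Haruna [10] for deterministic Boolean networks. Links are added at a constant rate and deleted when a test flip shows them to be decisive, and the network is restarted and relaxed between changes. In the annealed approximation, the stationary average sensitivity equals the ratio of the two rates. Convergence was checked numerically. The extension to structured networks, where an average sensitivity of one does not imply criticality [11], was left open.

Here we adopt Haruna's balance between growth and sensitivity and show that a continuously running, noisy network can realize it from observed correlations alone. We then prove convergence and criticality for the coupled dynamics of spins and links, including structured networks with several neuron types. To our knowledge, no such proof was available for this class of models. We first define the model and derive the convergence of its connectivity. We then discuss noise and the underlying mechanism, and finally calculate the critical behavior.

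Consider $N$ neurons with states $\sigma_i=\pm1$. Neuron $i$ has $z$ synaptic slots. Slot $a$ holds a partner $j(i,a)$ and a weight $w_{ia}$, and the first $k_i$ slots are active. The neurons are updated in parallel,

$$\sigma_i(t+1)=\operatorname{sgn}\Big[\sum_{a=1}^{k_i}w_{ia}\,\sigma_{j(i,a)}(t)+\theta_i+\xi_i(t)\Big],\tag{1}$$

with independent noise terms obeying $\mathrm{prob}(\xi>-f)=g_\beta(f)=1/(1+e^{-2\beta f})$. This is the Little dynamics used in Ref. [2]. The observable that controls rewiring is the summed delayed correlation

$$M_i(t)=\sum_{a=1}^{k_i}\sigma_i(t+1)\operatorname{sgn}(w_{ia})\,\sigma_{j(i,a)}(t).\tag{2}$$

Each neuron keeps an integer counter $c_i$, which sets its degree through a staircase $\kappa$. This can be any nondecreasing map of the integers onto $\{0,\dots,z\}$.

There may be finitely many neuron types. Each has its own $0<\beta<\infty$, staircase, threshold distribution, and weight distribution. Weights are nonzero, lie in $[-1,1]$, and have an even distribution. Every slot also has its own, arbitrary distribution of partners. All random draws are independent. Starting at $t=0$, the model runs as follows.

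1. Choose any initial network and state, with counters $|c_i|\le c_0$.
2. Redraw the slots and thresholds scheduled for time $t$. The schedule is fixed in advance and renews each of them at least once in any $L$ consecutive time steps.
3. If $t$ is a multiple of $L$, set $k_i=\kappa(c_i)$.
4. Update the spins by Eq. (1).
5. If $t$ is a multiple of $L$, replace $c_i$ by $c_i+1-M_i(t)$.
6. Increase $t$ by one and return to item 2.

The period $L\ge1$ is arbitrary. For $L\ge z$ the slots can be renewed one at a time. If every stair is at least $z+1$ wide, the degree changes by at most one link per period.

We need a measure of short loops. For $t\ge2L$, let the graph $G_t$ have one edge $j\to i$ for each slot of $i$ and each distinct partner $j$ held by that slot at times $t-L+1,\dots,t$. Call $i$ *treelike to depth $\ell$* if different directed walks of length $0,\dots,\ell$ ending at $i$ always start at different neurons. Let $\eta_\ell$ be the supremum over $i$ and $t$ of the probability that this fails.

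For a prescribed wiring diagram, in which every slot has a fixed partner, $\eta_\ell=0$ if there are no undirected loops of length $2\ell$ or less. Modules, hubs, and degree correlations are allowed. If instead no partner has probability above $1/\Omega$, then

$$\eta_\ell=O(1/\Omega),\tag{3}$$

because exploring backward from $i$ takes a bounded number of draws, each of which hits an already visited neuron with probability $O(1/\Omega)$. Examples are random networks, with $\Omega=N-1$, and two-dimensional lattices with neighborhoods of $\Omega$ sites.

Two consequences of the timing will be used throughout. Let $H_t$ denote the initial condition and all draws up to and including time $t$. First, the degrees in use at time $t$ are determined by $H_{t-L}$. The partners, weights, and thresholds then in use, which we call *current*, are independent of $H_{t-L}$. Second, influence travels along one edge per time step, so that:

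(F) *The spin $\sigma_j(t)$ does not depend on the current weights and threshold of $i$ unless $G_t$ has a walk of at most $L$ edges from $i$ to $j$.*

Let us now see what Eq. (2) measures. Suppose the input spins of a neuron with $k$ active slots are independent of its weights and threshold. The signed inputs $x_a=w_{ia}\sigma_{j(i,a)}$ are then independent and distributed like the weights, however biased or correlated the spins are. Write the output as $\operatorname{sgn}(x_a+Y_a)$, where $Y_a$ collects the other inputs, the threshold, and the noise.

If $|Y_a|<|x_a|$, the output equals $\operatorname{sgn}x_a$, and reversing input $a$ reverses it. Otherwise the output equals $\operatorname{sgn}Y_a$, and its product with $\operatorname{sgn}x_a$ averages to zero. Hence

$$\langle M\rangle=k\,\mathrm{prob}(|Y_1|<|x_1|)\equiv\lambda_k .\tag{4}$$

The right-hand side is the sensitivity, the mean number of inputs whose reversal alone changes the output. Equation (4) is a noisy form of the known identity between influences and linear Fourier coefficients of monotone Boolean functions [12]. Our only assumption on the parameters is that, for every type,

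$$\lambda_z>1 ,\tag{5}$$

so that a network with all slots active would amplify perturbations.

**Result 1.** *Each neuron has a degree distribution $p_i(k)$, depending only on its type, for which*

$$\sum_k p_i(k)\,\lambda_k=1 .\tag{6}$$

*For any set $I$ of $m$ neurons and all $t\ge2L$, the joint distribution of their degrees differs from $\prod_{i\in I}p_i$ in total variation by at most*

$$C\big(r^{\,t/L}+\eta_{m(L+1)}\big).\tag{7}$$

*The constants $C$ and $r<1$ depend only on $m$, $c_0$, $z$, and the types.*

To prove this, consider first an ideal counter, for which $M$ is generated afresh in each period as in Eq. (4). This is a Markov chain. At degree $k$, every value $M=-k,-k+2,\dots,k$ has positive probability.

Let $c^*$ be the largest $c$ with $\kappa(c)=1$. Below $c^*$ the counter can always increase. Above $c^*$ it can decrease by one at even degree and by two at odd degree, and the degree at $c^*+1$ is two. Thus $c^*$ can be reached from everywhere. The counter can also remain there, by $M=1$. The transition kernel $P$ of $m$ independent ideal counters inherits both properties.

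For large positive $c$ the mean increment is $1-\lambda_z<0$, and for large negative $c$ the increment is $+1$. Increments are bounded by $z+1$ in size. For small $\zeta>0$, the function $V=\sum_{i\in I}e^{\zeta|c_i|}$ therefore satisfies $PV\le\rho V+b$ with $\rho<1$ and $b<\infty$, and its sublevel sets are finite.

Under these conditions, the geometric ergodic theorem [13] gives a unique stationary distribution $\pi$, with $\pi(V)<\infty$ and

$$\|P^n(c,\cdot)-\pi\|_V\le C_1r^nV(c),\tag{8}$$

where $\|\nu\|_V=\sup_{|f|\le V}|\nu(f)|$. By uniqueness, $\pi$ is a product over neurons. Let $p_i$ be the stationary distribution of $\kappa(c_i)$. A stationary counter with finite mean has zero mean increment, which is Eq. (6).

Now let $c^{(n)}$ be the true counters of $I$ just before time $t=nL$, with distribution $\mu_n$, and take $n\ge2$. Let $E_n$ be the event that all neurons of $I$ are treelike to depth $m(L+1)$ in $G_t$. It fails with probability at most $m\eta$, where $\eta=\eta_{m(L+1)}$.

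On $E_n$ we can order $I$ so that every walk of $1,\dots,L+1$ edges between its members leads from an earlier to a later one. Condition on $H_{t-L}$ and on all other draws up to time $t$, except the current weights, thresholds, and noise terms $\xi_i(t)$ of $I$. Reveal these neuron by neuron in the chosen order. By (F), the input spins of each neuron are already fixed when its turn comes. On $E_n$, the counters therefore move exactly according to $P$.

The event $E_n$ depends only on partners drawn after time $(n-2)L$, so it is independent of $c^{(n-1)}$. In one period $V$ changes by at most a factor $A=e^{\zeta(z+1)}$. The error $e_n=\mu_{n+1}-\mu_nP$ thus obeys

$$\|e_n\|_V\le2A^2m\eta\,\mu_{n-1}(V)\le2A^3m\eta\,\mu_n(V).$$

It follows that $\mu_{n+1}(V)\le(\rho+2A^3m\eta)\mu_n(V)+b$. If $2A^3m\eta\le(1-\rho)/2$, then $\mu_n(V)$ stays bounded and $\|e_n\|_V=O(\eta)$ uniformly in $n$. For larger $\eta$, the bound (7) holds trivially with a suitable $C$. Finally,

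$$\mu_n-\pi=(\mu_2-\pi)P^{n-2}+\sum_{l=2}^{n-1}e_lP^{n-1-l}.$$

Each $e_l$ has total mass zero, so Eq. (8) gives $\|e_lP^{h}\|_V\le C_1r^{h}\|e_l\|_V$. Summing the geometric series proves Result 1.

For random networks, Eqs. (3) and (7) show that the evolved mean connectivity has finite-size corrections of at most order $1/N$. There is also a schedule with no corrections at all. If all slots and thresholds are redrawn at the multiples of $L$, they are drawn after the input spins in Eq. (2) have been fixed. Result 1 then holds without the term $\eta$ on every graph, including the eight-neighbor lattice of Ref. [2].

How much noise does condition (5) allow? Take the distributions of Ref. [2]: weights uniform on $[-1,1]$, and Gaussian thresholds with mean $-0.1$ and standard deviation $0.1$. Then $Y_1+0.1$ is a sum of independent symmetric unimodal variables, and so is symmetric unimodal [14]. Its variance is $v=(z-1)/3+0.01+\pi^2/(12\beta^2)$.

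Gauss's inequality [14] states that $\mathrm{prob}(|Y_1+0.1|\le y)\ge y/\sqrt{3v}$ for $0\le y\le2\sqrt{v/3}$. For $z\ge3$ this range includes $y\le0.9$, and

$$\lambda_z=z\int_0^1\mathrm{prob}(|Y_1|<y)\,dy\;\ge\;\frac{0.405\,z}{\sqrt{z-0.97+\pi^2/(4\beta^2)}} .\tag{9}$$

With eight slots, the bound exceeds one for all $\beta\ge1$, ten times the temperature range reported in Ref. [2]. Any given temperature is covered once $z$ is large enough.

The mechanism behind this robustness is integral feedback, familiar from biochemical adaptation [15]. It has two ingredients: a built-in target, namely the unit increment in item 5, and an unbounded counter. There are reasons why both are needed.

One might hope to replace the target by a local estimate of the global order parameter. In general this is impossible. Take zero thresholds, fixed partners, and independent unbiased initial spins, and consider times up to the depth to which the network is treelike. Let each neuron choose its weights, zeros included, by any rule based on what it received and emitted in earlier updates.

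If its inputs are independent sequences of fair coin tosses, so is its output, since Eq. (1) is then odd in the new inputs and noise. By induction along the tree, every neuron receives independent fair coin tosses. Its observations have the same distribution whether the rest of the network is sparsely or densely connected. A rule that works in this case must therefore supply its own target.

Next, replace the counter by any device with finitely many states that sets the degree and is updated, by a rule independent of $\beta$, from the products in Eq. (2). An example is a cutoff on a correlation averaged over a fixed number of periods. Without short loops, the state of the device is a finite Markov chain.

Its transition probabilities are built from averages of $g_\beta(f)$. They are analytic for $\beta>0$, because $g_\beta(f)$ is holomorphic and bounded, uniformly in real $f$, for $|\arg\beta|<\pi/4$. The set of allowed transitions does not depend on $\beta$. The long-time occupation probabilities are therefore rational functions of the transition probabilities, and the long-time mean sensitivity is analytic too. It vanishes as $\beta\to0$, since the noise density is at most $\beta/2$ and hence $\lambda_k\le k\beta$. *A finite memory of this kind can thus give sensitivity one only at isolated temperatures.*

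So far we have dealt with the structure of the network. To test its dynamics, freeze the synapses, degrees, and thresholds in use at time $t$. Copy the state $\sigma(t)$ that the network has actually reached, reverse some spins in the copy, and run both with the same noise. A neuron is *damaged* when the two copies disagree on it.

**Result 2.** *Keep $z$, $L$, $c_0$, and the types fixed. Let $t\to\infty$ and $\eta_\ell\to0$ for every $\ell$, at any relative speed. In this limit the following statements hold.*

*(a) If one uniformly chosen spin is reversed, the mean number of damaged neurons after $s$ steps equals one, for every $s$.*

*(b) If spins are reversed independently with probability $0<d_0\le1/2$, the damage probability of every neuron after $s$ steps lies between two sequences $d_s^-$ and $d_s^+$. Both $s\,d_s^-$ and $s\,d_s^+$ have finite positive limits as $s\to\infty$. For a single neuron type the two sequences coincide.*

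*(c) Suppose all slots of $i$ choose partner $j$ with probability $q_{ij}\le1/\Omega$, where $\Omega\to\infty$ and $\sum_iq_{ij}=1$. Then the avalanche in (a) is a branching process with Poisson offspring of mean one. Its size $S$, the number of damaged neurons summed over time, and its duration obey*

$$\mathrm{prob}(S=n)=\frac{e^{-n}n^{n-1}}{n!}\sim\frac{n^{-3/2}}{\sqrt{2\pi}},\qquad\mathrm{prob}(\text{duration}>s)\sim\frac2s .\tag{10}$$

For (a) and (b), fix a neuron and follow all current slots backward for $s$ steps. With probability at least $1-\eta_{s+L}$, this gives a tree whose leaves cannot be reached from its interior neurons within $L$ edges of $G_t$. By (F), the leaf spins at time $t$ do not depend on the current weights and thresholds of the interior. The spin of the root at time $t+s$ is computed from the leaf spins by passing once through the tree.

Since the weight distributions are even, the signs $u_a=\operatorname{sgn}x_a$ at each interior neuron are independent fair coins, independent of which inputs are damaged. The damage probability of the root thus depends only on the tree, its degrees, and the reversed leaves. The degrees are independent of the current partners. By Result 1, we may treat them as independent with distributions $p_i$, at vanishing cost. Different branches are then damaged independently.

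For given degree, absolute weights, threshold, and noise, the output of neuron $i$ is a Boolean function of $u_1,\dots,u_z$. For a set $B$ of slots, let $W_i(B)$ be the mean square of its Fourier coefficient on $\prod_{a\in B}u_a$. If slot $a$ carries damage with probability $d_a$, orthogonality of these products [12] gives the damage probability

$$D_i(d_1,\dots,d_z)=\frac12\sum_BW_i(B)\Big[1-\prod_{a\in B}(1-2d_a)\Big].\tag{11}$$

Recursions of this kind are well known for networks that do not adapt [16]. Result 1 and (F) justify it here for a network shaped by its own activity.

Damage in slot $a$ alone is transmitted with probability

$$R_{ia}=\sum_{B\ni a}W_i(B)=\sum_{k\ge a}p_i(k)\frac{\lambda_k}{k},\qquad\sum_aR_{ia}=1,\tag{12}$$

where the last equality is Eq. (6). Reversing one leaf damages the root with probability equal to the product of the $R_{ia}$ along its path. By Eq. (12), these products sum to one over the leaves.

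The number of spins whose reversal would damage the root is at most $z^s$, so the exceptional events do not contribute in the limit. This number therefore has mean one. Summing over roots and dividing by $N$ proves (a). The architecture drops out because Eq. (6) holds for every neuron separately.

For (b), Parseval's identity gives $\sum_BW_i(B)=1$, and Eq. (12) gives $\sum_B|B|W_i(B)=1$. Also $W_i(\emptyset)>0$, since a large noise term makes the output constant. Some set with $|B|\ge2$ must therefore have positive weight, so that

$$D_i(d,\dots,d)=d-\gamma_id^2+O(d^3),\qquad\gamma_i=\sum_B|B|(|B|-1)W_i(B)>0 .\tag{13}$$

Moreover, $0<D_i(d,\dots,d)<d$ for $0<d\le1/2$, because $1-(1-2d)^l<2ld$ for $l\ge2$.

Equation (11) is nondecreasing in each argument on $[0,1/2]$. The damage probability of the root thus lies between the iterates $d_s^-$ and $d_s^+$ of the minimum and maximum of the maps (13) over types. Both sequences decrease to zero. By Eq. (13), the increments of their reciprocals tend to $\gamma_{\max}$ and $\gamma_{\min}$. Hence $d_s^-\sim1/(\gamma_{\max}s)$ and $d_s^+\sim1/(\gamma_{\min}s)$, which proves (b).

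For (c), fix $T$. Let $U$ contain the neurons that can be reached from the reversed neuron $o$ through at most $T$ current slots, active or not. Each neuron belongs to $U$ for at most $Z=1+z+\dots+z^T$ choices of $o$. Hence $\langle|U|\rangle\le Z$, and all neurons of $U$ are treelike to depth $L+2T+1$ with probability at least $1-Z\eta_{L+2T+1}$.

In that case $U$ is a tree. Each $i\ne o$ in $U$ has one parent, and its other partners cannot be reached from $U$ within $L+T$ edges, as this would give a second walk from $o$ to $i$. Up to time $t+T$, the spins of these partners agree in the two copies. They also do not depend on the current weights, thresholds, or subsequent noise of $U$.

A damaged parent therefore damages $i$ exactly when the connecting slot $a$ is active and $|Y_a|<|w_{ia}|$. Given the degrees, these events are independent. Since $|U|$ is bounded in probability, Result 1 applies, and in the limit slots transmit independently with probabilities $R_{ia}$.

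The number of neurons damaged by a neuron $j$ is then a sum of independent indicators with probabilities $q_{ij}R_{ia}\le1/\Omega$. By Eq. (12), these add up to $\sum_iq_{ij}=1$. Conditioning on a finite, already explored part of the avalanche changes this total by $O(1/\Omega)$. The offspring numbers thus become independent Poisson variables of mean one. Equation (10) consists of the classical Borel size distribution and Kolmogorov's survival estimate for this process [17]. This completes the proof.

If the degree distributions had mean sensitivity $1+\delta$, the calculation in (a) would give $(1+\delta)^s$. Fully connecting an arbitrarily small random fraction of the neurons therefore makes the mean damage grow exponentially. Removing the inputs of such a fraction makes it decay exponentially. The evolved network lies on the boundary itself.

For unbiased neurons, even synaptic turnover can be dropped. Take zero thresholds, fixed partners, fixed weights $\pm1$ with any pattern of signs, and independent unbiased initial spins, and omit item 2. Statements (a) and (b) then remain true if $\eta_\ell\to0$ is taken before $t\to\infty$.

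To see this, note that reversing all inputs and the noise of a neuron in one update reverses its output but leaves $M$ unchanged. By induction along the tree, each output sequence consists of fair coin tosses, independent of the neuron's own counter and of all counters upstream. The counters in the tree are thus independent ideal counters, and the interior degrees at time $t$ are independent of the leaf spins at that time. Reversing all leaf spins and noise terms of a branch reverses its output in both copies. The signs $u_a$ are therefore again fair and independent of the damage, as Eq. (11) requires.

In summary, correlation-based local rewiring can place a noisy neural network exactly at its order-disorder transition. Convergence, marginal propagation of perturbations, and the avalanche distribution follow from the microscopic dynamics, without a limit of slow plasticity or weak noise. Within condition (5), neither temperature, weights, thresholds, staircase, nor rewiring period needs adjustment.

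The rule differs from that of Ref. [2], whose exact criticality we do not claim, and like that of Ref. [10] it has a built-in target. Result 2 requires short loops to be rare. On the eight-neighbor lattice we have proved only the convergence of connectivity to sensitivity one, and loops may shift the transition away from that value.

Whether biological networks use such a mechanism is an open question. A neuron would need to register whether its inputs agreed with the output that followed, to integrate this signal over time, and to couple the result to its number of synapses. All three operations can take place within a single cell.

---

[1] S. Bornholdt and T. Rohlf, Phys. Rev. Lett. **84**, 6114 (2000).

[2] S. Bornholdt and T. Röhl, Phys. Rev. E **67**, 066118 (2003).

[3] S. Landmann, L. Baumgarten, and S. Bornholdt, Phys. Rev. E **103**, 032304 (2021).

[4] S. Vock and C. Meisel, arXiv:2608.28431 (2026).

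[5] F. Droste, A.-L. Do, and T. Gross, J. R. Soc. Interface **10**, 20120558 (2013).

[6] F. Y. Kalle Kossio, S. Goedeke, B. van den Akker, B. Ibarz, and R.-M. Memmesheimer, Phys. Rev. Lett. **121**, 058301 (2018).

[7] J. A. Bonachela, S. de Franciscis, J. J. Torres, and M. A. Muñoz, J. Stat. Mech. P02015 (2010); O. Kinouchi, R. Pazzini, and M. Copelli, arXiv:2010.10622 (2020).

[8] C. T. Kello, Psychol. Rev. **120**, 230 (2013).

[9] F. Schubert and C. Gros, arXiv:2101.10665 (2021).

[10] T. Haruna, arXiv:1704.08586 (2017).

[11] A. Pomerance, E. Ott, M. Girvan, and W. Losert, Proc. Natl. Acad. Sci. USA **106**, 8209 (2009).

[12] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chaps. 1 and 2.

[13] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993), Theorems 15.0.1 and 16.0.1.

[14] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, 1988), Chap. 1.

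[15] T.-M. Yi, Y. Huang, M. I. Simon, and J. Doyle, Proc. Natl. Acad. Sci. USA **97**, 4649 (2000); C. Briat, A. Gupta, and M. Khammash, Cell Syst. **2**, 15 (2016).

[16] B. Derrida and Y. Pomeau, Europhys. Lett. **1**, 45 (1986); B. Derrida, E. Gardner, and A. Zippelius, Europhys. Lett. **4**, 167 (1987).

[17] T. E. Harris, *The Theory of Branching Processes* (Springer, 1963), Chap. I; M. Dwass, J. Appl. Probab. **6**, 682 (1969).
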